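\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Positive dual convolution structure for Heckman-Opdam functions and polynomials of type BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a positive product formula in the \emph{spectral} variable for three continuous series of Heckman-Opdam hypergeometric functions of type $BC_q$. The series interpolate the spherical functions of the Grassmann manifolds over $\F=\R,\mathbb C,\mathbb H$ in the dimension parameter $p$, and the formula holds for all real $p>2q-1$. The proof expresses a triple product integral as the integral of a square over a space of triangles, in a form which can be continued analytically in $p$. For the associated Jacobi polynomials we obtain non-negative linearization for $p\geq 2q-1$, as conjectured by R\"osler and Voit, and for all $p\geq q$ under a condition on the lengths of the partitions. The stronger form of their conjecture is false: over $\mathbb H$, all coefficients are non-negative if and only if $p$ is an integer or $p>2q-1$.
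\end{abstract}

\section{Introduction}

The spherical functions $\varphi_\lambda$ of a Riemannian symmetric space have two positive product formulas. The first writes $\varphi_\lambda(s)\varphi_\lambda(t)$ as an average over the space variable. The second, or dual, formula writes $\varphi_\lambda(t)\varphi_\nu(t)$ as an average over the spectrum; it reflects the fact that products of positive definite functions are positive definite. For the hypergeometric functions and Jacobi polynomials of Heckman and Opdam \cite{HS} there is in general no group, and both kinds of positivity become problems. In rank one the dual problem has a classical answer. Gasper \cite{Ga} determined the parameters for which Jacobi polynomials have non-negative linearization coefficients. Koornwinder \cite{Ko} derived such results from addition formulas, and by this method Flensted-Jensen and Koornwinder \cite{FJK} proved the positivity of the dual convolution for Jacobi functions with $\alpha\geq\beta\geq-\frac12$.

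In higher rank, R\"osler \cite{R} obtained the first kind of formula for the root system $BC_q$ and the multiplicities
\begin{equation}\label{kp}
k(p)=\bigl(d(p-q)/2,\ (d-1)/2,\ d/2\bigr),\qquad d=1,2,4,
\end{equation}
with real $p>2q-1$. Integral values of $p$ belong to Grassmann manifolds. Her idea was to write the geometric formula so that $p$ enters only through a power of a determinant, and then to apply Carlson's theorem. It was carried over to the compact case in \cite{RR} and to line bundles in \cite{V}. These papers do not treat the dual problem, and we know of no previous higher rank extension of the theorem of \cite{FJK} to a continuous family of multiplicities. For the polynomials, R\"osler and Voit \cite[Section 3.1]{RV} conjectured that all linearization coefficients are non-negative for $p\geq q$, or at least for $p\geq 2q-1$. Even multiplication by the polynomial of degree one was left open there. The corresponding question in type $A$ is contained in Stanley's conjecture on Jack polynomials \cite{St}.

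We apply the idea of \cite{R} to the dual problem. An inequality cannot be continued analytically, so we first need an identity which exhibits the sign. In the group cases it is classical that the integral of a product of three spherical functions is the squared norm of an invariant tensor. We realize this norm as an integral over the congruence classes of triangles in the Grassmann manifold. Triangles are described by Gram matrices of fixed size, and the resulting formula can be continued in $p$. During the continuation some inner integrals turn into distributions. This does no harm, because they occur inside the square.

We obtain a positive dual convolution for the hypergeometric functions for all $p>2q-1$ (Theorem \ref{dual}). For the polynomials and any real $p\geq q$, a linearization coefficient is non-negative whenever its three partitions have at most $p+q+1$ parts altogether (Theorem \ref{lin}). This proves the conjecture of R\"osler and Voit for $p\geq2q-1$, and it covers multiplication by one-row polynomials for all $p\geq q$. Over the quaternions we determine the exact range of positivity, which disproves the conjecture for $p\geq q$ when $q\geq2$ (Corollary \ref{exact}). For non-integral $p$ between $q$ and $2q-1$, we do not determine the exact range for the real and complex polynomials, nor for the hypergeometric functions.

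The plan is as follows. Section \ref{geom} derives the triangle formula on the non-compact Grassmann manifolds. Section \ref{HO} collects what we need about hypergeometric functions. The formula is continued in Section \ref{cont} and yields the dual convolution in Section \ref{alg}. Section \ref{poly} treats the Jacobi polynomials, and Section \ref{nec} gives an obstruction to positivity for general multiplicities of type $BC$.

\section{Triangles in Grassmann manifolds and a triple product formula}\label{geom}

We fix $q\geq1$ and $\F\in\{\R,\mathbb C,\mathbb H\}$, and put $d=\dim_\R\F$. Let $M_{m,r}$ be the space of $m\times r$ matrices over $\F$ and $U(r)$ the unitary group over $\F$. Let $H_r$ be the space of Hermitian $r\times r$ matrices, $\Omega_r$ its cone of positive definite elements, and $\Delta(S)$ the product of the eigenvalues of $S\in H_r$. With $n_r=1+\frac d2(r-1)$, the gamma function of $\Omega_r$ is
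\[
\Gamma_r(s)=\int_{\Omega_r}e^{-\tr S}\Delta(S)^{s-n_r}dS=\text{const}\cdot\prod_{j=0}^{r-1}\Gamma(s-jd/2).
\]
For $\re p>r-1$ consider the Riesz measure
\begin{equation}\label{riesz}
d\sigma_p^r(S)=\frac{\pi^{drp/2}}{\Gamma_r(dp/2)}\,\Delta(S)^{dp/2-n_r}dS\quad\text{on }\Omega_r .
\end{equation}
We use two facts from \cite[Chapters VII and XVI]{FK}. For integers $p\geq r$, $\sigma_p^r$ is the image of Lebesgue measure on $M_{p,r}$ under $x\mapsto x^*x$. Moreover, $\sigma_p^r$ extends to an entire family of distributions supported in $\overline{\Omega_r}$, with
\begin{equation}\label{shift}
\sigma_p^r=\pi^{-r}\Delta(\partial)\,\sigma^r_{p+2/d}.
\end{equation}

Let $p>q$ be an integer, and let $X$ be the non-compact Grassmann manifold of negative $q$-planes in $\F^{p,q}$. We identify $x\in M_{p,q}$ with the plane spanned by the columns of $\binom{x}{\langle x\rangle}$, where $\langle x\rangle=(I+x^*x)^{1/2}$. This gives $X\cong M_{p,q}$. Pairs of points are classified up to congruence by their relative position
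\[
t(x,y)=\operatorname{arcosh}\operatorname{spec}_s\bigl(\langle x\rangle\langle y\rangle-x^*y\bigr)\in C=\{t\in\R^q:t_1\geq\dots\geq t_q\geq0\},
\]
where $\operatorname{spec}_s$ is the vector of singular values; see \cite[Section 2]{R}. The Euclidean norm of $t(x,y)$ is the Riemannian distance. For a function $f$ on $C$ we write $f(x,y)=f(t(x,y))$.

Put $\delta(S)=\Delta(I+S)^{d/2-1}$. For $\re p>q-1$, let $\omega_p$ be the image of $\delta\,\sigma_p^q$ under the map which sends a matrix with eigenvalues $\sinh^2t_j$ to $t\in C$. Its density is a constant multiple of
\begin{equation}\label{haar}
\prod_{j}(\sinh t_j)^{d(p-q+1)-1}(\cosh t_j)^{d-1}\prod_{i<j}(\cosh 2t_i-\cosh 2t_j)^d .
\end{equation}
For integral $p$ this is the radial density of $X$. Hence $dm(x)=\delta(x^*x)dx$ is the invariant measure on $X$, and $\omega_p$ is its image under $x\mapsto t(0,x)$.

Next we recall the convolution of \cite{R}. Let $B_q=\{w\in M_{q,q}:w^*w<I\}$ and, for $\re p>2q-1$,
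\[
dm_p(w)=\frac1{\kappa(p)}\Delta(I-w^*w)^{dp/2-n_{2q}}dw,\qquad
\kappa(p)=\text{const}\cdot\frac{\Gamma_q(d(p-q)/2)}{\Gamma_q(dp/2)},
\]
normalized to have integral one over $B_q$. For $f,g\in C_c(C)$ put
\begin{equation}\label{conv}
(f*_pg)(t)=\int_C\int_{B_q}\int_{U_0(q)}f\bigl(\tau(t,s;v,w)\bigr)g(s)\,dv\,dm_p(w)\,d\omega_p(s).
\end{equation}
Here $U_0(q)$ is the identity component of $U(q)$,
\[
\tau(t,s;v,w)=\operatorname{arcosh}\operatorname{spec}_s(\sinh\underline t\,w\sinh\underline s+\cosh\underline t\,v\cosh\underline s),
\]
and $\underline t=\operatorname{diag}(t_1,\dots,t_q)$. For integers $p\geq2q$, the computation in \cite[Section 2]{R} shows that this is the commutative convolution of the Gelfand pair:
\begin{equation}\label{convgeom}
(f*_pg)(x,x')=\int_Xf(x,y)g(y,x')\,dm(y).
\end{equation}
The vectors $t$, $s$ and $\tau(t,s;v,w)$ are the three sides of a triangle in $X$. So the support of $f*_pg$ lies in a compact set independent of $p$.

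Let $W$ be the hyperoctahedral group and $\mathcal D$ the space of real-valued $W$-invariant functions in $C_c^\infty(\R^q)$. Fix $f_0,f_1,f_2\in\mathcal D$. By Schwarz's theorem \cite{Sc}, $f_i(\operatorname{arsinh}s)$ is a smooth function of the power sums $\sum_js_j^{2l}$, $1\leq l\leq q$. Replacing these by $\tr S^l$ and cutting off, we obtain real $F_i\in C_c^\infty(H_q)$ such that
\[
F_i(S)=f_i(t)\quad\text{whenever $S$ has the eigenvalues }\sinh^2t_1,\dots,\sinh^2t_q .
\]
For $Y\in\overline{\Omega_{2q}}$ write $Y^{1/2}=(a_1,a_2)$ with $a_1,a_2\in M_{2q,q}$, and put $a_0=0$. For $S\in H_q$ with $S>-I$ define
\[
\Psi_Y(S)=\int_{M_{2q,q}}\delta(z^*z+S)\prod_{i=0}^2F_i(b_i^*b_i-I)\,dz,\qquad
b_i=\langle a_i\rangle(I+z^*z+S)^{1/2}-a_i^*z .
\]
Since $b_0^*b_0-I=z^*z+S$, the factor $F_0$ confines $(z,S)$ to a bounded set which does not depend on $Y$. Thus $\Psi_Y$ is smooth on a neighbourhood of $\overline{\Omega_q}$ and vanishes for large $S$, and all its derivatives are jointly continuous in $(Y,S)$. We may therefore define
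\begin{equation}\label{T}
T_p(Y)=\langle\sigma^q_{p-2q},\Psi_Y\rangle,\qquad p\in\mathbb C .
\end{equation}

\begin{lemma}\label{Tlemma}
$T_p(Y)$ is continuous in $(p,Y)$, entire in $p$ and real for real $p$. It vanishes for $Y$ outside a compact set independent of $p$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $T_p(Y)$ is locally in $p$ the integral of a fixed derivative of $\Psi_Y$ against a measure \eqref{riesz} with large index. This gives the first sentence.

For $S\geq0$ consider the points $x_i=\binom{a_i}0$ and $y=\binom z{S^{1/2}}$ of $M_{3q,q}$. Then $F_i(b_i^*b_i-I)=f_i(x_i,y)$. If all three factors are non-zero, then $x_1$ and $x_2$ lie within a fixed distance of $x_0=0$. Hence $\Psi_Y=0$ on $\overline{\Omega_q}$ for all $Y$ outside a compact set. For such $Y$ we have $T_p(Y)=0$ when $\re p$ is large, and then for all $p$.
\end{proof}

Let $Y_{11},Y_{22}$ denote the diagonal $q\times q$ blocks of $Y$.

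\begin{proposition}\label{geomformula}
For all integers $p\geq3q$,
\begin{equation}\label{triangle}
\int_C\prod_{i=0}^2(f_i*_pf_i)\,d\omega_p=\int_{\Omega_{2q}}T_p(Y)^2\,\delta(Y_{11})\delta(Y_{22})\,d\sigma_p^{2q}(Y).
\end{equation}
\end{proposition}

\begin{proof}
We evaluate $J=\iint T(x_1,x_2)^2dm(x_1)dm(x_2)$ in two ways, where
\[
T(x_1,x_2)=\int_Xf_0(0,y)f_1(x_1,y)f_2(x_2,y)\,dm(y).
\]
Put $u=(f_1*_pf_1)(f_2*_pf_2)$. Expanding the square and using \eqref{convgeom} and commutativity, we find
\[
J=\iint f_0(0,y)\,u(y,y')\,f_0(y',0)\,dm(y)dm(y')=(f_0*_pf_0*_pu)(0)=\int_C(f_0*_pf_0)\,u\,d\omega_p .
\]

On the other hand, $T$ is invariant under simultaneous left multiplication of $x_1,x_2$ by $U(p)$. If $Y=(x_1,x_2)^*(x_1,x_2)$, we may thus assume that $x_i=\binom{a_i}0$. Write $y=\binom z{y'}$ with $y'\in M_{p-2q,q}$. The integrand of $T$ depends on $y'$ only through $S=y'^*y'$, and the image of $dy'$ is $\sigma^q_{p-2q}$. So $T(x_1,x_2)=T_p(Y)$. Finally, the image of $dx_1dx_2$ under $(x_1,x_2)\mapsto Y$ is $\sigma_p^{2q}$. Hence $J$ equals the right side of \eqref{triangle}.
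\end{proof}

\section{The hypergeometric functions of type $BC_q$}\label{HO}

We use the conventions of \cite{R}. The positive roots are $2e_i$, $4e_i$ and $2(e_i\pm e_j)$ for $i<j$, with multiplicities $k_1,k_2,k_3$, and $\rho(k)=\frac12\sum_{\alpha>0}k_\alpha\alpha$. Let $F_{BC}(\lambda,k;t)$ be the hypergeometric function. For real $p>2q-1$ and $k(p)$ as in \eqref{kp}, put
\[
\varphi_\lambda(t)=F_{BC}(i\lambda,k(p);t),\qquad \widehat f(\lambda)=\int_Cf\varphi_\lambda\,d\omega_p\qquad(\lambda,t\in C).
\]
The following results are known.

\begin{enumerate}
\item[(H1)] (\cite[Theorems 4.1, 5.2 and 5.4]{R}.) The operation $*_p$ is the convolution of a commutative hypergroup on $C$ with Haar measure $\omega_p$ and neutral element $0$. The $\varphi_\lambda$, $\lambda\in C$, are distinct real characters. They are jointly continuous in $(\lambda,t)$ and satisfy $|\varphi_\lambda|\leq\varphi_\lambda(0)=1$. In particular $\widehat{f*_pg}=\widehat f\,\widehat g$.
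\item[(H2)] (\cite{O}; see \cite[Theorem 3.2 and Proposition 5.7]{R}.) The transform extends to a unitary map from $L^2(C,\omega_p)$ onto $L^2(C,\pi_p)$. Here $d\pi_p=\text{const}\cdot|c(i\lambda,k(p))|^{-2}d\lambda$ has support $C$. For $f\in\mathcal D$, the function $\widehat f$ is rapidly decreasing and $f=\int_C\widehat f(\lambda)\varphi_\lambda\,d\pi_p(\lambda)$. The space $\mathcal D$ is closed under $*_p$.
\item[(H3)] (\cite[Section 3]{S}.) For $\lambda,t\in C$ and $\rho=\rho(k(p))$,
\[
|\varphi_\lambda(t)|\leq\varphi_0(t)\leq\text{const}\cdot(1+|t|)^{q^2}e^{-\langle\rho,t\rangle}.
\]
\end{enumerate}

The density \eqref{haar} is $O(e^{2\langle\rho,t\rangle})$, and $\langle\rho,t\rangle\geq c|t|$ on $C$ with some $c>0$. So $\varphi_0\in L^r(C,\omega_p)$ for every $r>2$. It follows that
\begin{equation}\label{kernel}
a_p(\lambda,\nu,\xi)=\int_C\varphi_\lambda\varphi_\nu\varphi_\xi\,d\omega_p
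\end{equation}
is a bounded, continuous and symmetric function on $C^3$.

\section{Continuation of the triple product formula}\label{cont}

Call a function $h$ \emph{moderate} if $|h(p)|\leq c\,|p|^mA^{\re p}$ on some right half plane, with constants $c,m,A>0$. Sums and products of moderate functions are moderate. By Stirling's formula, so is $\Gamma(dp/2+a)/\Gamma(dp/2+b)$ for real $a,b$. Applying Carlson's theorem \cite[Section 5.8]{T} to the bounded function $p^{-m}A^{-p}h(p)$ gives the following.

\begin{lemma}\label{carlson}
A moderate holomorphic function on a right half plane which vanishes at all large integers is identically zero.
\end{lemma}

\begin{theorem}\label{contthm}
Formula \eqref{triangle} holds for all $p\in\mathbb C$ with $\re p>2q-1$. In particular, for real $p>2q-1$,
\begin{equation}\label{pos}
\int_C(f_0*_pf_0)(f_1*_pf_1)(f_2*_pf_2)\,d\omega_p\geq0\qquad\text{for all }f_0,f_1,f_2\in\mathcal D .
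\end{equation}
\end{theorem}

\begin{proof}
For $\re p>2q-1$, the densities of $\omega_p$, $m_p$ and $\sigma_p^{2q}$ are holomorphic in $p$. They are locally integrable, with majorants which are locally uniform in $p$. All integrations in \eqref{conv} and \eqref{triangle} are over bounded sets independent of $p$. Together with Lemma \ref{Tlemma}, this shows that both sides of \eqref{triangle} are holomorphic in this half plane.

Now let $\re p\geq3q+1$. Then $\sigma^q_{p-2q}$ is a measure as well, and all powers of $\Delta$ with exponent depending on $p$ have exponents of non-negative real part. By \eqref{riesz}, the total variation of $\Gamma(dp/2)^r\sigma^r_{p-b}$ on a fixed bounded set is moderate, for $(r,b)=(q,0)$, $(2q,0)$ and $(q,2q)$. The total variation of $m_p$ is at most $\operatorname{vol}(B_q)/|\kappa(p)|$, which is moderate too.

The left side of \eqref{triangle} contains four integrations against $\omega_p$ and three against $m_p$. The right side contains one integration against $\sigma_p^{2q}$ and two against $\sigma_{p-2q}^q$. Thus both sides become moderate after multiplication by the same factor $\Gamma(dp/2)^{4q}$. Proposition \ref{geomformula} and Lemma \ref{carlson} now give the identity.

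For real $p>2q-1$, the measure $\sigma_p^{2q}$ is positive and $T_p$ is real. This implies \eqref{pos}.
\end{proof}

Observe that the distribution $\sigma^q_{p-2q}$ in \eqref{T} is in general not a measure when $p<3q-1$. Only the positivity of $\sigma_p^{2q}$ is used.

\section{Dual convolution algebras associated with $F_{BC}$}\label{alg}

We come to the main result. For $q=1$ it is due to Flensted-Jensen and Koornwinder \cite{FJK}.

\begin{theorem}\label{dual}
Let $p>2q-1$ be real. Then $a_p\geq0$ on $C^3$. For all $\lambda,\nu\in C$, the measure $a_p(\lambda,\nu,\xi)\,d\pi_p(\xi)$ is a probability measure, and
\begin{equation}\label{dualformula}
\varphi_\lambda(t)\varphi_\nu(t)=\int_C\varphi_\xi(t)\,a_p(\lambda,\nu,\xi)\,d\pi_p(\xi)\qquad(t\in C).
\end{equation}
\end{theorem}

\begin{proof}
By (H1) and (H2), $f_i*_pf_i=\int\widehat f_i(\lambda)^2\varphi_\lambda\,d\pi_p(\lambda)$. Insert this in \eqref{pos}. Fubini's theorem applies by (H3) and gives
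\begin{equation}\label{smeared}
\int_{C^3}a_p(\lambda,\nu,\xi)\,h_0(\lambda)^2h_1(\nu)^2h_2(\xi)^2\,d\pi_p(\lambda)\,d\pi_p(\nu)\,d\pi_p(\xi)\geq0
\end{equation}
for $h_i=\widehat f_i$. The transform is unitary and commutes with complex conjugation. So the functions $\widehat f$, $f\in\mathcal D$, are dense in the real space $L^2(C,\pi_p)$. As $a_p$ is bounded, \eqref{smeared} extends to all real $h_i\in L^2(C,\pi_p)$. Take indicator functions of small neighbourhoods of three given points. Since $a_p$ is continuous and $\pi_p$ has full support, we obtain $a_p\geq0$.

Now fix $\lambda,\nu$ and put $u=\varphi_\lambda\varphi_\nu$. Then $u\in L^2(C,\omega_p)$, and truncation shows that its $L^2$-transform is $a_p(\lambda,\nu,\cdot)$. Choose non-negative $g_n\in\mathcal D$ with $\int_Cg_n\,d\omega_p=1$ and supports shrinking to $\{0\}$. The functions $g_n*_pg_n$ have the same properties, and $\widehat g_n\to1$ pointwise. By Parseval's formula,
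\[
\int_Ca_p(\lambda,\nu,\xi)\,\widehat g_n(\xi)^2\,d\pi_p(\xi)=\int_Cu\,(g_n*_pg_n)\,d\omega_p\longrightarrow u(0)=1 .
\]
Fatou's lemma shows that $a_p(\lambda,\nu,\cdot)\in L^1(C,\pi_p)$. Hence the right side of \eqref{dualformula} is continuous in $t$ and represents the inverse $L^2$-transform. This proves \eqref{dualformula}. Setting $t=0$ shows that the total mass is one.
\end{proof}

For functions on the spectrum we define the dual convolution and the inverse transform by
\[
(h_1\circ h_2)(\xi)=\iint h_1(\lambda)h_2(\nu)\,a_p(\lambda,\nu,\xi)\,d\pi_p(\lambda)\,d\pi_p(\nu),\qquad
\check h=\int_Ch(\lambda)\varphi_\lambda\,d\pi_p(\lambda).
\]

\begin{corollary}
Let $p>2q-1$. The operation $\circ$ preserves positivity, and
\[
\|h_1\circ h_2\|_r\leq\|h_1\|_1\|h_2\|_r\qquad(1\leq r\leq\infty),
\]
the norms being taken with respect to $\pi_p$. The space $L^1(C,\pi_p)$ is a commutative Banach algebra under $\circ$. The map $h\mapsto\check h$ is an injective homomorphism from it into the algebra of bounded continuous functions on $C$.
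\end{corollary}

\begin{proof}
For fixed $\lambda$, the kernel $a_p(\lambda,\cdot,\cdot)$ is symmetric and stochastic, so it defines a contraction on every $L^r(C,\pi_p)$. This gives the inequality. By \eqref{dualformula}, $(h_1\circ h_2)^\vee=\check h_1\check h_2$.

If $\check h=0$, then $\int h\widehat f\,d\pi_p=0$ for all $f\in\mathcal D$. By (H1) and (H2), these $\widehat f$ form a subalgebra of $C_0(C)$ which separates points and has no common zero. The Stone-Weierstrass theorem gives $h=0$. Associativity follows from this injectivity.
\end{proof}

\begin{example}\textbf{Rank one.} For $q=1$, $\varphi_\lambda$ is the Jacobi function with indices $\alpha=dp/2-1$ and $\beta=d/2-1$. The condition $p>1$ means $\alpha>\beta$. So Theorem \ref{dual} recovers the result of \cite{FJK} on the lines $\beta=-\frac12,0,1$, without an addition formula.
\end{example}

\section{Linearization of Jacobi polynomials}\label{poly}

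In this section and the next, $\lambda,\nu,\kappa$ are partitions with at most $q$ parts, and $\ell(\lambda)$ is the number of non-zero parts. For $k_1,k_2\geq0$ and $k_3>0$, the normalized Jacobi polynomials are the symmetric polynomials given by
\[
R_\lambda(\cos^2\theta_1,\dots,\cos^2\theta_q)=F_{BC}(2\lambda+\rho(k),k;i\theta).
\]
They satisfy $R_\lambda(\one)=1$, where $\one=(1,\dots,1)$. They form an orthogonal basis with respect to the weight
\[
\prod_js_j^{k_2-1/2}(1-s_j)^{k_1+k_2-1/2}\prod_{i<j}|s_i-s_j|^{2k_3}\quad\text{on }[0,1]^q;
\]
see \cite{HS}, \cite{RR}. We study the coefficients in
\[
R_\lambda R_\nu=\sum_\kappa c_{\lambda\nu}^\kappa(k)\,R_\kappa .
\]
The sign of $c^\kappa_{\lambda\nu}(k)$ is that of the integral of $R_\lambda R_\nu R_\kappa$ against the weight. For $k=k(p)$ with $p\geq q$ we write $R^p_\lambda$ and $c^\kappa_{\lambda\nu}(p)$. The coefficients of $R_\lambda^p$, and the $c^\kappa_{\lambda\nu}(p)$, are rational functions of $p$ without poles in $[q,\infty)$.

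We put $N=p+q$. Let $\Sigma_{N,\ell}=\{x\in M_{N,\ell}:x^*x=I\}$, with its invariant probability measure. For integers $m\geq\ell$ and real $N>m+\ell-1$, let $\beta_N^{m,\ell}$ be the probability measure on $[0,1]^\ell$ with density proportional to
\[
\prod_js_j^{\frac d2(m-\ell+1)-1}(1-s_j)^{\frac d2(N-m-\ell+1)-1}\prod_{i<j}|s_i-s_j|^d .
\]
The orthogonality measure of the $R_\lambda^p$ is $\beta_N^{q,q}$.

\begin{lemma}\label{rational}
{\rm(1)} The integral of a symmetric polynomial against $\beta_N^{m,\ell}$ is a rational function of $N$.

{\rm(2)} Let $z\in M_{m,\ell}$ consist of the first $m$ rows of $y\in\Sigma_{N,\ell}$. For a polynomial $Q$ on the real vector space $M_{m,\ell}$, the integral $\int Q(z)\,dy$ is a rational function of the integer $N\geq m+\ell$.
\end{lemma}

\begin{proof}
For the Jack polynomials $J_\mu$ of index $2/d$, the beta integral of the cone (see \cite[Chapter VII]{FK} or \cite[VI.10]{M}) states that
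\[
\int J_\mu\,d\beta_N^{m,\ell}=J_\mu(\one)\prod_{j=1}^\ell\frac{\bigl(\frac d2(m-j+1)\bigr)_{\mu_j}}{\bigl(\frac d2(N-j+1)\bigr)_{\mu_j}} .
\]
This gives (1). In (2) we may average $Q$ over $U(m)\times U(\ell)$. It then becomes a symmetric polynomial in the eigenvalues of $z^*z$, and these have the distribution $\beta_N^{m,\ell}$.
\end{proof}

Let $\ell\leq q$, $x\in\Sigma_{N,\ell}$ and $y\in\Sigma_{N,q}$. For a symmetric polynomial $g$ in $\ell$ variables, let $g(x,y)$ be its value at the eigenvalues of $x^*yy^*x$. These are the squared cosines of the principal angles between the two subspaces.

We recall the harmonic analysis of compact Grassmann manifolds for integers $N>2q$; see \cite{JC}, \cite{Gr}, \cite{RR}. The $L^2$-space of the manifold of $q$-planes in $\F^N$ is the sum of inequivalent irreducible $U(N)$-modules $V_\lambda$, and the zonal function of $V_\lambda$ is $R_\lambda^p(y,y')$. If $\ell(\lambda)\leq\ell$, then $V_\lambda$ also occurs in the $L^2$-space of the manifold of $\ell$-planes.

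\begin{lemma}\label{root}
Let $\ell=\ell(\lambda)\geq1$. There is a symmetric polynomial $g^N$ in $\ell$ variables, whose coefficients are real rational functions of $N$ and are not all zero, such that for all integers $N\geq4q$
\begin{equation}\label{square}
\int_{\Sigma_{N,\ell}}g^N(x,y)\,g^N(x,y')\,dx=b(N)\,R_\lambda^p(y,y'),\qquad b(N)=\int(g^N)^2d\beta_N^{q,\ell}.
\end{equation}
\end{lemma}

\begin{proof}
First let $N=4q$. The module $V_\lambda$ contains a non-zero function fixed by the stabilizer of a given $\ell$-plane $x$. It depends only on the principal angles with $x$. So there is a real symmetric polynomial $g$ for which $g(x,\cdot)$ is not orthogonal to $V_\lambda$. With this fixed $g$ and any $N\geq4q$, put
\[
g^N(x,y)=\int_{\Sigma_{N,q}}R_\lambda^p(y,y')\,g(x,y')\,dy' .
\]
As a function of $y$, this is a non-zero multiple of the projection of $g(x,\cdot)$ onto $V_\lambda$. In particular it does not vanish identically for $N=4q$.

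By invariance we may take $y=(e_1,\dots,e_q)$ and let $x$ have the columns $\cos\theta_j\,e_j+\sin\theta_j\,e_{q+j}$. Then $g^N(x,y)$ is a trigonometric polynomial in $2\theta$, of degree bounded independently of $N$. It is invariant under permutations and sign changes of the $\theta_j$, so it is a symmetric polynomial in the $\cos^2\theta_j$. The integrand involves only the first $2q$ rows of $y'$. By Lemma \ref{rational}, the value for each fixed $\theta$ is rational in $N$. By interpolation, so are the coefficients.

As a function of $y'$, the left side of \eqref{square} lies in $V_\lambda$ and is fixed by the stabilizer of the plane $y$. So it is a multiple of $R^p_\lambda(y,y')$. The factor is found by setting $y'=y$.
\end{proof}

\begin{theorem}\label{lin}
Let $p\geq q$ be real. Then
\[
c_{\lambda\nu}^\kappa(p)\geq0\qquad\text{whenever}\qquad\ell(\lambda)+\ell(\nu)+\ell(\kappa)\leq p+q+1 .
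\]
In particular, all linearization coefficients are non-negative for $p\geq2q-1$.
\end{theorem}

\begin{proof}
Denote the three partitions by $\lambda^0,\lambda^1,\lambda^2$, their lengths by $\ell_i$, and put $L=\ell_0+\ell_1+\ell_2$. If one of them is empty, the claim follows from orthogonality. Otherwise let $g_i^N$ and $b_i(N)$ be as in Lemma \ref{root}. For integers $N\geq4q$ and $x_i\in\Sigma_{N,\ell_i}$ put
\[
T(x_0,x_1,x_2)=\int_{\Sigma_{N,q}}\prod_{i=0}^2g_i^N(x_i,y)\,dy .
\]
Expanding the square and using \eqref{square}, we get
\begin{equation}\label{sos}
\int T^2\,dx_0\,dx_1\,dx_2=b_0(N)b_1(N)b_2(N)\int R^p_{\lambda^0}R^p_{\lambda^1}R^p_{\lambda^2}\,d\beta_N^{q,q}.
\end{equation}

By $U(N)$-invariance, $T$ depends only on the Gram matrix $Y=(x_i^*x_j)_{i,j}$. This matrix lies in the closure of the bounded set
\[
\mathcal G=\{Y\in\Omega_L:\ Y_{ii}=I_{\ell_i}\text{ for }i=0,1,2\}.
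\]
We may take for the $x_i$ the column blocks of $\binom{Y^{1/2}}0$. The integrand of $T$ is then a polynomial in $Y^{1/2}$ and the first $3q$ rows of $y$, with coefficients rational in $N$. By Lemma \ref{rational}, $T$ equals a finite sum
\[
T_N(Y)=\sum_jr_j(N)\,Q_j(Y)
\]
with real rational functions $r_j$ and real continuous functions $Q_j$ on $\overline{\mathcal G}$.

Next we determine the distribution of $Y$. Every element of $\Omega_L$ is uniquely of the form $S^{1/2}YS^{1/2}$, with $Y\in\mathcal G$ and $S=\operatorname{diag}(S_0,S_1,S_2)$, $S_i\in\Omega_{\ell_i}$. The Jacobian of this parametrization is $\prod_i\Delta(S_i)^{d(L-\ell_i)/2}$. Inserting it in the definition of $\Gamma_L$ gives
\[
Z(N):=\int_{\mathcal G}\Delta(Y)^{dN/2-n_L}dY=\frac{\Gamma_L(dN/2)}{\prod_i\Gamma_{\ell_i}(dN/2)}\qquad(\re N>L-1),
\]
for a suitable normalization of the Lebesgue measure $dY$ on the off-diagonal blocks. Independent standard Gaussian matrices in $M_{N,\ell_i}$ have polar decompositions $x_iS_i^{1/2}$ with independent, uniformly distributed $x_i$. Their joint Gram matrix has density proportional to $e^{-\tr}\sigma_N^L$. By the same change of variables, $Y$ has the density $Z(N)^{-1}\Delta(Y)^{dN/2-n_L}$. So \eqref{sos} becomes
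\begin{equation}\label{compacttriangle}
b_0(N)b_1(N)b_2(N)\int R^p_{\lambda^0}R^p_{\lambda^1}R^p_{\lambda^2}\,d\beta_N^{q,q}=\frac1{Z(N)}\int_{\mathcal G}T_N(Y)^2\Delta(Y)^{dN/2-n_L}dY .
\end{equation}

The left side is rational in $N$. We have $0<\Delta(Y)\leq1$ on $\mathcal G$, and $1/Z(N)$ is moderate, being a quotient of $L$ gamma factors by $L$ gamma factors. After clearing the denominators of the rational functions, both sides of \eqref{compacttriangle} are therefore holomorphic for $\re N>L-1$ and moderate. By Lemma \ref{carlson}, the identity holds on this half plane, apart from finitely many poles.

Now let $N$ be real with $N\geq2q$ and $N>L-1$. Outside a finite set of such $N$, the right side of \eqref{compacttriangle} is non-negative and the $g_i^N$ are non-zero polynomials, so that $b_i(N)>0$. Thus the triple integral is non-negative. The excluded values and the endpoint $N=L-1$ follow by continuity. The last assertion holds because $L\leq3q$.
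\end{proof}

R\"osler and Voit call a probability measure on the set of partitions \emph{admissible} if $c_{\lambda\nu}^\kappa(p)\geq0$ for all $\lambda$ in its support and all $\nu,\kappa$. Their random walks are defined for admissible measures. Theorem \ref{lin} and \cite[Section 3.1]{RV} give the following.

\begin{corollary}
For $p\geq2q-1$, the rule $\delta_\lambda*\delta_\nu=\sum_\kappa c^\kappa_{\lambda\nu}(p)\delta_\kappa$ defines a discrete commutative hypergroup, and every probability measure is admissible. For every $p\geq q$, the measures carried by $\{\lambda:\ell(\lambda)\leq p-q+1\}$ are admissible. This set always contains the one-row partitions.
\end{corollary}

\section{A necessary condition for positivity}\label{nec}

Here $k_1,k_2\geq0$ and $k_3>0$ are arbitrary. We pass to the variables $u_j=e^{2i\theta_j}$ and the positive roots $\Phi_+=\{e_i,\,2e_i,\,e_i\pm e_j\ (i<j)\}$, with multiplicities $k_1,k_2,k_3$. Put $\rho'=\frac12\sum_{\alpha\in\Phi_+}k_\alpha\alpha$. For $\mu,\eta\in\mathbb Z^q$ write $|\mu|=\sum_j\mu_j$, and $\eta\leq\mu$ if $\mu-\eta$ is a sum of elements of $\Phi_+$.

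The monic Jacobi polynomial $P_\lambda=\sum_{\mu\leq\lambda}\gamma_\lambda(\mu)u^\mu$, with $\gamma_\lambda(\lambda)=1$, is a positive multiple of $R_\lambda$. Its second order differential equation \cite{HS} is equivalent to
\begin{equation}\label{rec}
\langle\lambda-\mu,\lambda+\mu+2\rho'\rangle\,\gamma_\lambda(\mu)=2\sum_{\alpha\in\Phi_+}k_\alpha\sum_{j\geq1}\langle\mu+j\alpha,\alpha\rangle\,\gamma_\lambda(\mu+j\alpha)\qquad(\mu\in\mathbb Z^q).
\end{equation}
For non-increasing $\zeta\in\mathbb Z^q$, let $P^A_\zeta$ be the monic Jack Laurent polynomial of index $1/k_3$. It satisfies
\[
P^A_{\zeta+\one}=u^{\one}P^A_\zeta,\qquad P^A_\zeta(u)=P^A_{\zeta^*}(u^{-1}),\qquad\text{where }\zeta^*=(-\zeta_q,\dots,-\zeta_1).
\]
Finally, consider the symmetric power series
\[
D(y)=\prod_i(1-y_i)^{-k_1}(1-y_i^2)^{-k_2}\prod_{i<j}(1-y_iy_j)^{-k_3}=\sum_\mu g_\mu P_\mu^A(y).
\]
The next lemma is a degeneration of the Harish-Chandra series. Its first step, the appearance of Jack polynomials as terms of top degree, is well known; see \cite{BO}.

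\begin{lemma}\label{limit}
As $M\to\infty$, $\ u^{-M\one}P_{M\one+\zeta}(u)\to D(u^{-1})P_\zeta^A(u)$ coefficientwise.
\end{lemma}

\begin{proof}
Put $B_M(\eta)=\gamma_{M\one+\zeta}(M\one+\eta)$. It vanishes unless $\eta\leq\zeta$.

If $|\eta|=|\zeta|$, only the roots $e_i-e_j$ contribute to \eqref{rec}. Moreover, $\rho'$ differs from its type $A$ analogue by a multiple of $\one$. So \eqref{rec} is the recursion of the Jack polynomials, and these $B_M(\eta)$ are the coefficients of $P^A_\zeta$.

If $|\eta|<|\zeta|$, divide \eqref{rec} by $2M$. By induction on the height of $\zeta-\eta$, the limits $B(\eta)=\lim_MB_M(\eta)$ exist and satisfy
\[
(|\zeta|-|\eta|)B(\eta)=\sum_{\alpha\in\Phi_+}k_\alpha|\alpha|\sum_{j\geq1}B(\eta+j\alpha),
\]
where $|\alpha|\in\{0,1,2\}$ is the sum of the coordinates. This determines $B$ from its part of top degree. Now $D(u^{-1})=\prod_{|\alpha|>0}(1-u^{-\alpha})^{-k_\alpha}$. Applying the Euler operator $\sum_ju_j\partial/\partial u_j$ shows that the coefficients of $D(u^{-1})P^A_\zeta(u)$ satisfy the same recursion.
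\end{proof}

\begin{theorem}\label{necessary}
Let $1\leq n\leq q$, and suppose that the coefficient of $z^n$ in
\begin{equation}\label{gen}
(1+z)^{k_1/k_3}\,(1-z^2)^{(2k_2-k_3-1)/(2k_3)}
\end{equation}
is negative. Then $c_{\lambda\lambda}^\kappa(k)<0$ for $\lambda=(M^q)$, $\kappa=\bigl((2M)^{q-n},(2M-1)^n\bigr)$ and all large $M$.
\end{theorem}

\begin{proof}
Write $P_{M\one}^2=\sum_\zeta G_M(\zeta)P_{2M\one+\zeta}$, where $\zeta$ is non-increasing with $\zeta\leq0$. Fix such a $\zeta$ and let $M$ be large. Compare the coefficients of $u^{2M\one+\eta}$ for the finitely many non-increasing $\eta$ with $\zeta\leq\eta\leq0$. This gives a unitriangular linear system for the $G_M(\eta)$. By Lemma \ref{limit}, its entries and its right side converge. The limiting system is the one obtained by comparing coefficients in
\[
D(u^{-1})^2=\sum_\eta g_{\eta^*}\,D(u^{-1})P^A_\eta(u).
\]
Hence $G_M(\zeta)\to g_{\zeta^*}$. It remains to show that $g_{(1^n)}<0$.

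Jack polynomials are stable under adding variables, so we may compute $g_{(1^n)}$ in the ring of symmetric functions. In terms of the power sums $\mathsf p_m$,
\[
\log D=\sum_{m\geq1}\frac1m\Bigl(k_1\mathsf p_m+k_2\mathsf p_{2m}+\frac{k_3}2(\mathsf p_m^2-\mathsf p_{2m})\Bigr).
\]
Apply the homomorphism $\mathsf p_m\mapsto(-1)^{m-1}z^m/k_3$. It takes $D$ to the series \eqref{gen}. By \cite[VI, (10.25)]{M} it annihilates $P^A_\mu$ whenever $\mu_1\geq2$. It takes the elementary symmetric function $P^A_{(1^n)}$ to $(1/k_3)_n\,z^n/n!$. So $g_{(1^n)}$ is a positive multiple of the coefficient of $z^n$ in \eqref{gen}.
\end{proof}

\begin{corollary}\label{exact}
{\rm(1)} Let $\F=\mathbb H$ and $p\geq q$. All coefficients $c^\kappa_{\lambda\nu}(p)$ are non-negative if and only if
\[
p\in\{q,q+1,\dots,2q-1\}\cup(2q-1,\infty).
\]

{\rm(2)} If $q\geq2$, $k_1=0$ and $2k_2>k_3+1$, then some $c^\kappa_{\lambda\nu}(k)$ is negative.
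\end{corollary}

\begin{proof}
(1) For integers $p\geq q$ the $R_\lambda^p$ are spherical functions, and non-negativity is classical \cite[Section 3.1]{RV}. For $p\geq2q-1$ it is Theorem \ref{lin}. In the remaining case $p-q\in(0,q-1)$ is not an integer. We have $k(p)=(2(p-q),\frac32,2)$, so \eqref{gen} equals $(1+z)^{p-q}$. Its coefficient $\binom{p-q}n$ is negative for $n=\lfloor p-q\rfloor+2\leq q$.

(2) In this case the coefficient of $z^2$ in \eqref{gen} is negative.
\end{proof}

By part (1), the bound $2q-1$ in Theorem \ref{lin} cannot be lowered for $\F=\mathbb H$. The multiplicities in part (2) correspond to the Jacobi indices $\alpha=\beta=k_2-\frac12>0$, for which linearization is non-negative in one variable. Thus Gasper's theorem does not extend to higher rank with its parameter range unchanged, for any $k_3>0$.

\begin{thebibliography}{FJK}

\bibitem[BO]{BO} R.J. Beerends, E.M. Opdam, Certain hypergeometric series related to the root system $BC$. Trans. Amer. Math. Soc. 339 (1993), 581--609.

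\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones. Oxford University Press, 1994.

\bibitem[FJK]{FJK} M. Flensted-Jensen, T.H. Koornwinder, Jacobi functions: the addition formula and the positivity of the dual convolution structure. Ark. Mat. 17 (1979), 139--151.

\bibitem[Ga]{Ga} G. Gasper, Linearization of the product of Jacobi polynomials I, II. Canad. J. Math. 22 (1970), 171--175, 582--593.

\bibitem[Gr]{Gr} E.L. Grinberg, Radon transforms on higher rank Grassmannians. J. Differential Geom. 24 (1986), 53--68.

\bibitem[HS]{HS} G. Heckman, H. Schlichtkrull, Harmonic Analysis and Special Functions on Symmetric Spaces. Academic Press, 1994.

\bibitem[JC]{JC} A.T. James, A.G. Constantine, Generalized Jacobi polynomials as spherical functions of the Grassmann manifold. Proc. London Math. Soc. (3) 29 (1974), 174--192.

\bibitem[Ko]{Ko} T.H. Koornwinder, Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula. J. London Math. Soc. (2) 18 (1978), 101--114.

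\bibitem[M]{M} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed. Oxford University Press, 1995.

\bibitem[O]{O} E.M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras. Acta Math. 175 (1995), 75--121.

\bibitem[RR]{RR} H. Remling, M. R\"osler, Convolution algebras for Heckman-Opdam polynomials derived from compact Grassmannians. J. Approx. Theory 197 (2015), 30--48.

\bibitem[R]{R} M. R\"osler, Positive convolution structure for a class of Heckman-Opdam hypergeometric functions of type $BC$. J. Funct. Anal. 258 (2010), 2779--2800; arXiv:0907.2447.

\bibitem[RV]{RV} M. R\"osler, M. Voit, A central limit theorem for random walks on the dual of a compact Grassmannian. SIGMA 11 (2015), 013; arXiv:1409.4213.

\bibitem[S]{S} B. Schapira, Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel. Geom. Funct. Anal. 18 (2008), 222--250.

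\bibitem[Sc]{Sc} G.W. Schwarz, Smooth functions invariant under the action of a compact Lie group. Topology 14 (1975), 63--68.

\bibitem[St]{St} R.P. Stanley, Some combinatorial properties of Jack symmetric functions. Adv. Math. 77 (1989), 76--115.

\bibitem[T]{T} E.C. Titchmarsh, The Theory of Functions, 2nd ed. Oxford University Press, 1939.

\bibitem[V]{V} M. Voit, Product formulas for a two-parameter family of Heckman-Opdam hypergeometric functions of type $BC$. arXiv:1310.3075.

\end{thebibliography}
\end{document}
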